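\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathbf U}
\newcommand{\dv}{\operatorname{div}}

\title[Compressible flows with mass diffusion]{Global classical solutions with large radial data for energy-supercritical compressible flows with mass diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:} We study the barotropic form of the Brenner--Sv\"ard model of a viscous gas, with pressure $\rho^\gamma/\gamma$, $1<\gamma\le3$, and viscosity $\rho^\alpha$. We prove that arbitrarily large radial data away from vacuum generate global classical solutions in two dimensions when the viscosity is constant, and in three dimensions when $\frac12\big(1-\sqrt{(\gamma-1)/2}\big)^2\le\alpha\le\frac12$. All these cases are energy-supercritical. For $\gamma<5/3$, the lower bound on $\alpha$ is the value below which the known Euler implosions dominate the viscosity. The proof rests on a weighted invariant region that is valid at every Reynolds number.

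\section{Introduction and Main Results}

We are concerned with the system
\begin{equation}\label{a1}
\left\{\begin{aligned}
&\rho_t+\dv(\rho\U)=\dv(\nu\nabla\rho),\\
&(\rho\U)_t+\dv(\rho\U\otimes\U)+\nabla P=\dv\big(\nu\nabla(\rho\U)\big),
\end{aligned}\right.
\end{equation}
for $x\in\R^d$, $d=2,3$. Here $\rho$ is the density and $\U$ is the velocity. The pressure and the kinematic viscosity are
\begin{equation}\label{a2}
P=\frac{\rho^\gamma}{\gamma},\qquad \nu=\frac{\mu(\rho)}{\rho},\qquad \mu(\rho)=\rho^\alpha .
\end{equation}
Other positive prefactors in $P$ and $\mu$ can be removed by scaling. The initial data are radial and tend to a state of rest $(\bar\rho,0)$ at infinity, where $\bar\rho>0$:
\begin{equation}\label{a3}
(\rho,\U)|_{t=0}=\Big(\rho_0(r),\,u_0(r)\frac xr\Big),\qquad r=|x|.
\end{equation}

System \eqref{a1} is the barotropic form of the model proposed by Sv\"ard \cite{Sv}; see also Guermond--Popov \cite{GP}. For $\alpha=0$ and radial flows it coincides with the two-velocity model of Brenner \cite{Br}, whose mathematical study was begun by Feireisl--Vasseur \cite{FV}. Indeed, with $\U_m=\U-\nu\nabla\log\rho$ it reads
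\begin{gather*}
\rho_t+\dv(\rho\U_m)=0,\\
(\rho\U)_t+\dv(\rho\U\otimes\U_m)+\nabla P=\mu_1\Delta\U+(\mu_1+\lambda_1)\nabla\dv\U,
\end{gather*}
for any constants with $2\mu_1+\lambda_1=1$. For $\alpha=1$, \eqref{a1} is the classical parabolic regularization of gas dynamics \cite{Di}. For irrotational flows it is then also the quantum Navier--Stokes system written for an effective velocity \cite{Ju}.

The system has the same scaling as the Navier--Stokes equations with viscosities proportional to $\rho^\alpha$. Put
\begin{equation}\label{a4}
\theta=\frac{\gamma-1}2,\qquad \ell=\frac1\theta,\qquad \delta=1-\alpha,\qquad \omega=\frac1{1+\ell\delta}.
\end{equation}
If $(\rho,\U)$ is a solution, so is $(\lambda^{\ell\omega}\rho,\lambda^\omega\U)(\lambda x,\lambda^{1+\omega}t)$. The energy is supercritical for this scaling when $(2+\ell)\omega<d$. This is always the case for $d=2$, $\alpha=0$, and for $d=3$ it means $\gamma>6\alpha-3$.

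Large solutions of systems with this scaling have been studied intensively. For the two-dimensional Navier--Stokes equations, Vaigant--Kazhikhov \cite{VK} and Huang--Li \cite{HL} proved global regularity when the bulk viscosity grows fast enough with the density. In three dimensions, Chen--Zhang--Zhu \cite{CZZ} treated radial flows with $\alpha=1$ and $\gamma<3$. For Korteweg systems with an effective velocity, which are the closest relatives of \eqref{a1}, large data without symmetry were treated in \cite{HMZ,HGL,GHMZ,FF}. These three-dimensional results lie in the range $\gamma\le6\alpha-3$, and in particular they need $\alpha>2/3$.

In the opposite direction, Merle--Rapha\"el--Rodnianski--Szeftel \cite{M1,M2} constructed self-similar implosions of the Euler equations and deduced blow-up for the three-dimensional Navier--Stokes equations with constant viscosities; see also \cite{BCG}. Chen--Liu--Zhu \cite{CLZ} and Gu--Huang \cite{GH} extended this to Navier--Stokes and Korteweg flows with small $\alpha>0$. In these solutions $|\U|\sim|x|^{-\beta}$, and the viscosity is of lower order when $\beta>\omega$. For $d=3$ and $\gamma<5/3$, the exponents in \cite{M1} accumulate at
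\begin{equation}\label{a5}
\beta_*=\frac{d-1}{(1+\sqrt\ell)^2}.
\end{equation}
The inequality $\beta_*\le\omega$ always holds for $d=2$, $\alpha=0$. For $d=3$ it is equivalent to
\begin{equation}\label{a6}
\alpha\ge\alpha_*(\gamma):=\frac12\Big(1-\sqrt{\frac{\gamma-1}2}\Big)^2 .
\end{equation}
A wide range of parameters therefore lies between these implosions and the regularity results above. It is natural to ask whether large radial solutions stay smooth in this range.

We answer this question for \eqref{a1}, down to and including the value $\alpha_*(\gamma)$. We use invariant regions in the sense of Chueh--Conley--Smoller \cite{CCS}. Bounds on the Riemann invariants that depend on $r$ were used for the radial Euler equations by Tsuge \cite{Ts} and Huang--Li--Yuan \cite{HLY}.

Three difficulties arise when such bounds are to give regularity at the origin. First, the weight produces a term containing $\nabla\log\rho$, which the Riemann invariant cannot absorb at low density. We therefore replace the low-density part of the Riemann curve by a power-law branch. Second, the bound must be finite at $r=0$. We join it to a constant bound at the radius where the Reynolds number equals one. Third, when $\alpha=\alpha_*(\gamma)$ the inviscid terms leave no margin. We show that the viscous terms have a favourable sign at the degenerate state, and this pays for a logarithmic improvement of the scale-invariant weight.

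Throughout, $c=\rho^\theta$ is the sound speed and $H^k=H^k(\R^d)$. Our result is the following.

\begin{Theorem}\label{main}
Let $1<\gamma\le3$, and assume that
\begin{equation}\label{a7}
d=2,\ \ \alpha=0,\qquad\text{or}\qquad d=3,\ \ \alpha_*(\gamma)\le\alpha\le\tfrac12 .
\end{equation}
Let the data \eqref{a3} satisfy $(\rho_0-\bar\rho,\U_0)\in H^4$ and $\inf\rho_0>0$. Then \eqref{a1}--\eqref{a3} has a unique global classical solution such that, for every $T>0$,
\begin{equation}\label{a8}
(\rho-\bar\rho,\U)\in C([0,T];H^4)\cap C^1([0,T];H^2),\qquad \inf_{\R^d\times[0,T]}\rho>0 .
\end{equation}
The solution is radial. With $m=1+\sup(|u_0|+\ell\rho_0^\theta)$ and a constant $K=K(d,\gamma,\alpha)$,
\begin{equation}\label{a9}
\sup_{\R^d\times[0,T]}\big(|\U|+\ell\rho^\theta\big)\le\exp\big(K(1+T)m^{2+\ell\delta}\big).
\end{equation}
\end{Theorem}

\begin{Remark}
Every case in \eqref{a7} is energy-supercritical. Since $\alpha_*(3)=0$, the theorem includes constant viscosity in three dimensions when $\gamma=3$. The hard-sphere law, in which $\mu$ is proportional to the square root of the temperature, corresponds to $\alpha=\theta$. It is covered in three dimensions for $7-4\sqrt2\le\gamma\le2$, and so for $\gamma=7/5$ and $\gamma=5/3$.
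\end{Remark}

\begin{Remark}
The implosion results quoted above suggest that \eqref{a6} is optimal for $\gamma<5/3$, but we do not prove blow-up for \eqref{a1}. Our argument uses that mass and momentum diffuse with the same coefficient. It does not settle the corresponding question for the classical Navier--Stokes equations, which have no mass diffusion.
\end{Remark}

Section 2 constructs the invariant region and bounds $\U$, $\rho$ and $1/\rho$. Section 3 deduces Theorem \ref{main}.

\section{A priori estimates}

Fix $T>0$. In this section $(\rho,\U)$ is a radial solution on $[0,T')$, $T'\le T$, which satisfies \eqref{a8} on every compact subinterval. We write
$$\U=u(r,t)\frac xr,\qquad a=\log\rho,\qquad D=d-1,\qquad n=\frac\nu r=\frac{c^{-\ell\delta}}r .$$
Thus $c/n$ is a local Reynolds number, and
\begin{equation}\label{b0}
c\le n\quad\Longleftrightarrow\quad c\le r^{-\omega}.
\end{equation}
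The assumptions of Theorem \ref{main} give $\ell\ge1$, $\frac12\le\delta\le1$ and
\begin{equation}\label{b1}
\omega(1+\ell)\le D\le\omega(1+\sqrt\ell)^2 .
\end{equation}
Moreover $\omega=\frac1{1+\ell}\le\frac12$ if $d=2$, and $\omega\le\frac2{2+\ell}\le\frac23$ if $d=3$. The letters $K$ and $\kappa$ denote positive constants that depend only on $d,\gamma,\alpha$ and may change from line to line.

We begin with a standard linear estimate, which is needed for the lower bound of the density.

\begin{Lemma}\label{lin}
Let $1\le\mathcal A(x,t)\le2$ be measurable, and let $f$ be bounded with bounded support. The energy solution of $y_t=\dv(\mathcal A\nabla y+f)$, $y(\cdot,0)=0$, satisfies
$$\|y(t)\|_{L^\infty}\le K\sqrt t\,\|f\|_{L^\infty}.$$
\end{Lemma}

\begin{proof}
By scaling we may take $t=1$ and $\|f\|_{L^\infty}=1$. Testing with $y\,e^{-|x-x_0|}$ and using Gronwall's inequality, we bound $y$ in $L^\infty(0,1;L^2(B_2(x_0)))$ uniformly in $x_0$. The claim follows from the local boundedness theorem \cite[Ch.~III, \S8]{LSU}.
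\end{proof}

\subsection{A comparison inequality}

With $\Delta=\partial_r^2+\frac Dr\partial_r$, system \eqref{a1} becomes
\begin{equation}\label{b2}
\begin{aligned}
a_t+ua_r+u_r+\frac Dru&=\nu\big(\Delta a+\alpha a_r^2\big),\\
u_t+uu_r+c^2a_r&=\nu\Big(\Delta u-\frac D{r^2}u+(1+\alpha)a_ru_r\Big).
\end{aligned}
\end{equation}
We shall bound the inward speed $w=-u$ by a function $W(a,r,t)$. A dot denotes $r\partial_r$ at fixed $a$ and $t$. Put $C=-W_a$ and, for $p\in\R$,
\begin{equation}\label{b3}
\begin{aligned}
Q(p)={}&n(C+C_a)p^2+\big[C^2-c^2-n\big((1+\alpha)\dot W-2\dot C\big)\big]p\\
&-(W+C)\dot W-DCW+n\big[DW-\ddot W-(D-1)\dot W\big].
\end{aligned}
\end{equation}

\begin{Lemma}\label{touch}
Let $W$ be smooth and put $Z(r,t)=w(r,t)-W(a(r,t),r,t)$. Suppose that $Z(r_1,t_1)=0$ with $r_1,t_1>0$, and that $Z\le0$ near $(r_1,t_1)$ for $t\le t_1$. Then at this point
$$rW_t+Q(ra_r)\le0 .$$
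\end{Lemma}

\begin{proof}
At $(r_1,t_1)$ we have $w=W$, $w_r=-Ca_r+W_r$ and
$$\Delta w\le-C\Delta a-C_aa_r^2-2C_ra_r+W_{rr}+\frac DrW_r .$$
We insert these relations and \eqref{b2} in $0\le Z_t=w_t+Ca_t-W_t$. The terms with $\Delta a$ cancel, and we obtain
\begin{align*}
W_t\le{}&\nu\Big[-(C+C_a)a_r^2+\big((1+\alpha)W_r-2C_r\big)a_r+W_{rr}+\frac DrW_r-\frac D{r^2}W\Big]\\
&+(c^2-C^2)a_r+(W+C)W_r+\frac DrCW .
\end{align*}
Multiplication by $r$ gives the result.
\end{proof}

\subsection{Construction of the barrier}

Put $g=(1+\alpha)\omega$. Given a positive function $B(r,t)$, define
\begin{equation}\label{b4}
c_*=\Big(\frac{gB}r\Big)^{\frac1{2+\ell\delta}},\qquad M=B+\Big(\ell+\frac2\delta\Big)c_* ,
\end{equation}
and
\begin{equation}\label{b5}
W=\begin{cases}
W^h:=M-\ell c,& c>c_*,\\[1mm]
W^c:=B+\dfrac2\delta\sqrt{gBn},& c\le c_* .
\end{cases}
\end{equation}
We call $W^h$ the hot branch and $W^c$ the cold branch. The inequality $w\le W^h$ is a bound on the incoming Riemann invariant $w+\ell c$.

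We have $-W^h_a=c$ and $-W^c_a=\sqrt{gBn}$, and these agree at $c=c_*$. Hence $W^c-W^h$ is a convex function of $a$ which vanishes there together with its derivative. It follows that, for all densities,
\begin{equation}\label{b6}
B-\ell c\le W^h\le W\le W^c .
\end{equation}

We take $B=Nr^{-\omega}$, so that $c_*=(gN)^{1/(2+\ell\delta)}r^{-\omega}$. A constant $N$ would give a scale-invariant barrier. Let $N_0>0$ be the solution of
\begin{equation}\label{b7}
N_0+\Big(\ell+\frac2\delta\Big)(gN_0)^{\frac1{2+\ell\delta}}=\ell .
\end{equation}
Note that $gN_0<1$. Fix a smooth function $\chi>0$ on $(0,\infty)$ such that $\chi=1$ on $(0,1]$, $\chi(r)=\chi_1r^\omega$ for large $r$ with a constant $\chi_1\in(0,1]$, and
$$0\le r\partial_r\log\chi\le\omega,\qquad |(r\partial_r)^2\log\chi|\le\tfrac14 .$$
Let $0<\varepsilon\le\frac14$ be small and $\Lambda\ge1$ be large. Both will depend only on $d,\gamma,\alpha$. Set
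$$R=\Lambda(1+T)m,\qquad r_0(t)=r_*e^{-t/T},\qquad M_0(t)=\ell\,r_0(t)^{-\omega}.$$
For $0\le t\le T$ and $r\ge r_0(t)$ define
\begin{equation}\label{b8}
L=1+\varepsilon\Big(1+\frac tT\Big)\log\frac r{r_0(t)},\qquad N=N_0L^\omega\chi\Big(\frac rR\Big).
\end{equation}
The radius $r_*\in(0,R)$ is determined by $B(R,0)=m/\chi_1$, that is, by
\begin{equation}\label{b9}
L(R,0)=R\Big(\frac m{\chi_1N_0}\Big)^{1/\omega}.
\end{equation}
We take $\Lambda$ so large that the right side is at least $2$.

\begin{Lemma}\label{prop}
Let $\beta=-\dot B/B$. The following statements hold for $0\le t\le T$.

\emph{(1)} For $r\ge r_0(t)$ we have $B\ge m$, $B_t\ge0$, $M\le KB$, $-\frac12\le\beta\le\omega$ and $|\dot\beta|\le\frac12$. Moreover $M(r_0(t),t)=M_0(t)$.

\emph{(2)} For $r_0(t)\le r\le R$ we have $|\beta-\omega|+|\dot\beta|\le4\varepsilon/L$ and $\beta\ge\omega/2$. On this interval $M$ is strictly decreasing in $r$.

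\emph{(3)} For $r\ge R$ we have
$$B_t\ge\frac{\omega B}{4T},\qquad \frac Br\le\frac K{\Lambda T},\qquad N\ge\kappa\Lambda^\omega .$$
\end{Lemma}

\begin{proof}
The bounds on $\beta$ and $\dot\beta$ follow from
$$\beta=\omega-\frac{\omega\varepsilon(1+t/T)}L-r\partial_r\log\chi(r/R).$$
They imply (2). The identity for $M(r_0)$ is \eqref{b7}, and $M\le KB$ holds because $N\ge N_0$. Next, $L_t\ge(L-1)/(2T)$ and $L\ge2$ for $r\ge R$, which gives both bounds on $B_t$. Since $\chi(r)\ge\chi_1r^\omega$ and $B$ decreases on $[r_0,R]$, we get $B(r,t)\ge\chi_1B(R,0)=m$.

Finally, $L(R,t)\le4L(R,0)$, so $B(R,t)\le4m/\chi_1$. The remaining bounds in (3) follow because $B/r$ decreases and $N$ increases with $r$.
\end{proof}

\subsection{The estimates on the two branches}

We show that $rW_t+Q>0$ on each branch, first for $r\le R$ and then for $r\ge R$.

\begin{Lemma}\label{cold}
If $\varepsilon$ is small, then the cold branch satisfies $Q(p)>0$ for all $p\in\R$, $c\le c_*$ and $r_0(t)\le r\le R$.
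\end{Lemma}

\begin{proof}
Put $\sigma=(1+\beta)/2$. On this branch
$$W=B+\frac2\delta C,\quad C_a=-\frac\delta2C,\quad \dot C=-\sigma C,\quad n=\frac{C^2}{gB},\quad c\le C .$$
The coefficient of $p^2$ in \eqref{b3} is $\frac{1+\alpha}2nC$. The coefficient of $p$ is
$$C^2-c^2+n\Big((1+\alpha)\beta B+\frac{4\alpha\sigma}\delta C\Big),$$
and $0\le C^2-c^2\le ngB$. Minimizing in $p$, we find for every $r\ge r_0$
\begin{equation}\label{c1}
\begin{aligned}
Q\ge{}&-\frac C{2(1+\alpha)gB}\Big[\big(g+(1+\alpha)|\beta|\big)B+\frac{4\alpha\sigma}\delta C\Big]^2\\
&+\Big(B+C+\frac2\delta C\Big)\Big(\beta B+\frac{2\sigma}\delta C\Big)-DC\Big(B+\frac2\delta C\Big)\\
&+\frac{C^2}{g}\Big[(D-\beta)(1+\beta)+\dot\beta\Big]+\frac{2C^3}{\delta gB}\Big[(D-\sigma)(1+\sigma)+\frac{\dot\beta}2\Big]\\
=:{}&\,q_0B^2+q_1BC+q_2C^2+q_3\frac{C^3}B .
\end{aligned}
\end{equation}
The coefficients $q_j$ are continuous functions of $(\beta,\dot\beta)$, and
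\begin{equation}\label{c2}
q_3=\frac2{\delta g}\Big[(D-\sigma)(1+\sigma)+\frac{\dot\beta}2-\frac{4\alpha^2\sigma^2}{1-\alpha^2}\Big]\ge\kappa .
\end{equation}
Indeed, by Lemma \ref{prop}(1) the bracket is at least $\frac7{16}-\frac14$ if $d=2$, and at least $2-\frac14-\frac43$ if $d=3$.

At $(\beta,\dot\beta)=(\omega,0)$ we have $q_0=\omega$ and
\begin{align*}
q_1&=\frac{1+3\omega}\delta-\omega-D\ge-1,\\
q_2&=\frac2\delta\Big[\sigma\Big(1+\frac2\delta-\frac{4\alpha}{1+\alpha}\Big)-D\Big]+\frac{(D-\omega)(1+\omega)}g .
\end{align*}
Here $1+\frac2\delta-\frac{4\alpha}{1+\alpha}\ge3-2\alpha\ge2$. For $d=2$ this gives $q_2\ge\frac3{4\omega}$. For $d=3$ it gives $q_2\ge-4(1-\omega)+\frac4{3\omega}\ge\frac1{3\omega}$. The form $\omega B^2-BC+\frac1{3\omega}C^2$ is positive definite. By continuity and Lemma \ref{prop}(2), the right side of \eqref{c1} is positive when $\varepsilon$ is small.
\end{proof}

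The next lemma is where the threshold \eqref{a6} is used.

\begin{Lemma}\label{hot}
If $\varepsilon$ is small, then the hot branch satisfies $Q(p)>0$ for all $p\in\R$, $c\ge c_*$ and $r_0(t)\le r\le R$.
\end{Lemma}

\begin{proof}
Here $C=c$, $C_a=\theta c$ and $\dot C=0$. Minimizing \eqref{b3} in $p$ gives, for every $r\ge r_0$,
\begin{equation}\label{c3}
Q\ge-\dot M(W+c)-DcW+n\Big[DW-\ddot M-(D-1)\dot M-\frac{(1+\alpha)^2\dot M^2}{4(1+\theta)c}\Big].
\end{equation}
Since $c\ge c_*$, we also have
\begin{equation}\label{c4}
\frac nc\le(gN)^{-\frac{1+\ell\delta}{2+\ell\delta}}\le K .
\end{equation}
Let $Q_0$ be the right side of \eqref{c3} with $\dot M$ and $\ddot M$ replaced by $-\omega M$ and $\omega^2M$. By Lemma \ref{prop}(2),
$$|\dot M+\omega M|+|\ddot M-\omega^2M|\le K\varepsilon M/L .$$
Together with \eqref{c4}, this yields $Q\ge Q_0-K\varepsilon(M^2+c^2)/L$. It therefore suffices to prove
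\begin{equation}\label{c5}
Q_0\ge\kappa\,(M^2+c^2)/L .
\end{equation}

This inequality is homogeneous in $(B,M,W,c,c_*,n)$. We multiply these quantities by $r^\omega$ and keep their names. Then $n=c^{-\ell\delta}$ and $gB=gN=c_*^{2+\ell\delta}$. Put
$$k=\theta M,\qquad s=\frac ck,\qquad \vartheta=k^{-1/\omega}.$$
By \eqref{b7} and \eqref{b8} we have $1\le k\le KL^\omega$, so $\kappa/L\le\vartheta\le1$. Also $W=\ell k(1-s)$ and $n/k=\vartheta s^{-\ell\delta}$. Hence $Q_0=\ell k^2\big(E+\frac nkV\big)$, where
\begin{gather*}
E(s)=\omega\big(\ell(1-s)+s\big)-Ds(1-s),\\
V(s)=D(1-s)+\omega(D-1-\omega)-\frac As,\qquad A=\frac{(1+\alpha)^2\omega^2\ell^2}{4(1+\ell)} .
\end{gather*}
The function $E$ collects the inviscid terms and $V$ the viscous ones. Estimate \eqref{c5} will follow from
\begin{equation}\label{c6}
E+\frac nkV\ge\kappa\vartheta(1+s^2).
\end{equation}

\emph{The case $d=2$.} Now $\omega(1+\ell)=1$, $g=\omega$, and
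$$E=\omega\big[\ell(1-s)^2+s^2\big],\qquad -\frac V\omega=(1+\ell)(s-1)+\omega+\frac{(1-\omega)^2}{4s}.$$
If $s\ge1-\omega$, then $\omega\le\frac12$ and Bernoulli's inequality give
$$-\frac V\omega\le(1+\ell)(s-1)+\frac58\le\frac{s^{2+\ell}}{1+\omega}.$$
Hence $-\frac nkV\le E/(1+\omega)$.

If $s<1-\omega$, then $-V/\omega\le-\frac12+\frac{(1-\omega)^2}{4s}$. When $c_*\le1$,
$$(1-\omega)k=\omega M=c_*^{2+\ell}+(1+\omega)c_*\le(2+\omega)c .$$
Thus $\frac{(1-\omega)^2}{4s}\le\frac14(1-\omega)(2+\omega)\le\frac12$, and $V\ge0$. When $c_*>1$, we have $n/k\le s$. Since $E\ge\omega(1-\omega)$, it follows that $-\frac nkV\le\frac14\omega(1-\omega)^2\le E/4$.

In all cases $E+\frac nkV\ge\kappa E$, which proves \eqref{c6}.

\emph{The case $d=3$.} The second inequality in \eqref{b1} gives
\begin{equation}\label{c7}
E(s)\ge2\Big(s-\frac{\sqrt\ell}{1+\sqrt\ell}\Big)^2\qquad\text{for }0\le s\le1 .
\end{equation}
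We shall also use the identity
\begin{equation}\label{c8}
E(s)=\omega+(s-1)\big(2s-\omega(\ell-1)\big).
\end{equation}
From $\alpha\le\frac12$, $\omega\le\frac2{2+\ell}$ and $(2+\ell)^2(1+\ell)\ge10\ell^2$ we get $A\le\frac9{40}$. From $\omega\ell\le2(1-\omega)$ and $\frac\ell{1+\ell}\le1-\frac\omega2$ we get $A\le\frac98\omega(1-\omega)(1-\frac\omega2)$. The latter bound implies
\begin{equation}\label{c9}
V(s)\ge2(1-s)-\frac\omega8\qquad\text{for }s\ge1-\frac\omega2 .
\end{equation}
We distinguish four ranges of $s$.

(a) Let $s\ge1$ and put $y=(s-1)/\omega$. By \eqref{b1}, $\omega(\ell-1)\le2-2\omega$, so \eqref{c8} gives $E\ge\omega s^2$. By \eqref{c9} and Taylor's formula,
$$-\frac V\omega\le2y+\frac18\le\frac78\Big(1+y+\frac{y^2}2\Big)\le\frac78(1+\omega y)^{1+1/\omega}=\frac78s^{2+\ell\delta}.$$
Therefore $E+\frac nkV\ge\omega s^2/8$.

(b) Let $1-\frac\omega8\le s\le1$. Then $E\ge\frac34\omega$ by \eqref{c8}, and $V\ge-\frac\omega8$ by \eqref{c9}. Also $s^{\ell\delta}\ge s^{1/\omega}\ge\frac78$. Hence $E+\frac nkV\ge(\frac34-\frac17)\omega$.

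(c) Let $\frac17\le s\le1-\frac\omega8$. The function $V$ is concave, $V(1-\frac\omega8)\ge\frac\omega8$, and $V(\frac17)\ge\frac{12}7-\frac{63}{40}>\frac18$. Since $E\ge0$ by \eqref{c7}, we get $E+\frac nkV\ge\vartheta\omega/8$.

(d) Let $s<\frac17$. If $c_*\le1$, then $B\le c_*/\omega$ and
$$\ell k=M\le\Big(\frac1\omega+\ell+\frac2\delta\Big)c\le(5+2\ell)c\le7\ell c,$$
contrary to $s<\frac17$. Hence $c_*>1$ and $n/k\le s$. By \eqref{c7},
$$E+\frac nkV\ge2\Big(\frac12-\frac17\Big)^2-A\ge\frac{25}{98}-\frac9{40}>0 .$$

This proves \eqref{c6}, and with it the lemma.
\end{proof}

\begin{Lemma}\label{far}
If $\Lambda$ is large, then $rW_t+Q(p)>0$ on both branches for all $p\in\R$ and $r\ge R$.
\end{Lemma}

\begin{proof}
On the cold branch, \eqref{c1}, \eqref{c2} and Young's inequality give $Q\ge-KB(B+C)$. By Lemma \ref{prop}(3),
$$rW_t=\frac{rB_t}B\Big(B+\frac C\delta\Big)\ge\kappa\Lambda B(B+C).$$

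On the hot branch, \eqref{c4} and Lemma \ref{prop}(3) show that $n\le c/2$ for large $\Lambda$. Thus
$$-DW(c-n)=D(\ell c-M)(c-n)\ge\tfrac12D\ell c^2-DMc .$$
Since $|\dot M|+|\ddot M|\le KM$, the other terms in \eqref{c3} are bounded in modulus by $KM(M+c)$. Hence $Q\ge-KM^2\ge-KB^2$, whereas $rW_t\ge rB_t\ge\kappa\Lambda B^2$.
\end{proof}

\subsection{Upper bounds of the density and the velocity}

We shall see that the unweighted bound $w+\ell c\le M_0$ can fail only where $c>n$. The following lemma shows that, for $r_0<r\le R$, the barrier $W$ keeps such states below the level $M_0$.

\begin{Lemma}\label{cover}
Let $\varepsilon$ be small. If $r_0(t)<r\le R$ and $c>n$, then $W+\ell c<M_0(t)$.
\end{Lemma}

\begin{proof}
If $c>c_*$, then $W+\ell c=M<M_0$ by Lemma \ref{prop}.

Suppose that $n<c\le c_*$. By \eqref{b0} we have $gN>1$, and hence $c_*<gB$. It follows that $W+\ell c\le KB$. Moreover $L\ge(gN_0)^{-1/\omega}\ge1+\kappa$, so that $\log(r/r_0)\ge\kappa/\varepsilon$. Since $\beta\ge\omega/2$ and $B(r_0,t)\le M_0$, we obtain $W+\ell c\le Ke^{-\kappa/\varepsilon}M_0$.
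\end{proof}

We now fix $\varepsilon$ so that Lemmas \ref{cold}, \ref{hot} and \ref{cover} hold.

\begin{Lemma}\label{upper}
On $\R^d\times[0,T')$ we have
$$|u|+\ell c\le\exp\big(K(1+T)m^{2+\ell\delta}\big).$$
\end{Lemma}

\begin{proof}
We claim that, if $\Lambda$ is large, then for $0\le t<T'$
\begin{align}
|u|+\ell c&<M_0(t)&&\text{for }r\ge0,\label{d1}\\
w&<W(a,r,t)&&\text{for }r\ge r_0(t).\label{d2}
\end{align}
We have $M_0\ge m$, and $W\ge m-\ell c$ by \eqref{b6}. So both inequalities hold at $t=0$. They also hold for large $r$, uniformly on compact time intervals, because $(\rho,u)\to(\bar\rho,0)$.

If the claim is false, there is a first time $t_1>0$ at which equality holds in \eqref{d1} or \eqref{d2} at some radius $r_1$. The non-strict inequalities hold for $t\le t_1$. Note that $M_0'=\omega M_0/T>0$.

\emph{Equality in \eqref{d1} at $r_1=0$.} Since $u(0,t_1)=0$, the density has a maximum at the origin, and
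$$|u(r,t_1)|\le\ell\big(c(0,t_1)-c(r,t_1)\big)=O(r^2).$$
Thus $\dv\U=0$ and $\rho_t=\nu\Delta\rho\le0$ at the origin. This contradicts $\ell c_t\ge M_0'>0$.

\emph{Equality in \eqref{d1} at $r_1>0$ with $u\ge0$.} By \eqref{b2}, the function $z=u+\ell c$ satisfies
$$z_t+(u+c)z_r=\nu\big[\Delta z+(1+\alpha)a_rz_r-(1+\theta)ca_r^2\big]-\frac Dr(n+c)u .$$
Hence $z_t\le0$ at the spatial maximum $r_1$. This contradicts $z_t\ge M_0'>0$.

\emph{Equality in \eqref{d1} at $r_1>0$ with $u<0$.} We apply Lemma \ref{touch} to the function $M_0(t)-\ell c$ and obtain
\begin{equation}\label{d3}
0<rM_0'\le Dw(c-n).
\end{equation}
In particular $c>n$. If $r_1\le r_0$, then $c\le\theta M_0=r_0^{-\omega}\le r_1^{-\omega}$, contrary to \eqref{b0}. If $r_0<r_1\le R$, Lemma \ref{cover} gives $M_0=w+\ell c\le W+\ell c<M_0$, which is absurd.

If $r_1>R$, then $0<w\le W$ and $c_*\le\theta M$ imply $c\le\theta M\le KB$. Since $w\le M_0$, inequality \eqref{d3} gives $r_1/T\le KB$. For large $\Lambda$ this contradicts Lemma \ref{prop}(3).

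\emph{Equality in \eqref{d2}.} We now know that \eqref{d1} is strict at time $t_1$. Since $W\ge M_0-\ell c$ at $r=r_0$, it follows that $r_1>r_0(t_1)$. If $c>c_*$ at $(r_1,t_1)$, Lemma \ref{touch} applies to $W^h$, which equals $W$ nearby. If $c\le c_*$, it applies to $W^c$, because $W^c\ge W$ with equality at this point.

In either case $rW_t+Q(ra_r)\le0$ on the corresponding branch. But $W_t\ge0$ since $B_t\ge0$. So this contradicts Lemma \ref{cold}, \ref{hot} or \ref{far}.

This proves \eqref{d1} and \eqref{d2}, and we fix $\Lambda$. By \eqref{b9} and $R\ge1$,
$$\log\frac1{r_*}\le\frac{L(R,0)}\varepsilon\le K(1+T)m^{2+\ell\delta}.$$
Since $M_0(t)\le\ell e\,r_*^{-\omega}$, the lemma follows.
\end{proof}

\subsection{Lower bound of the density}

\begin{Lemma}\label{lower}
We have $\inf_{\R^d\times[0,T')}\rho>0$.
\end{Lemma}

\begin{proof}
Let $M_1$ be the bound in Lemma \ref{upper}, and put $l_0=\min\{\inf\rho_0,\bar\rho/2\}$. Suppose that $0<l\le l_0$, that $\rho(\cdot,t_0)\ge l$, and that $\rho\ge l/2$ on $[t_0,t_1]\subset[0,T')$. Define
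$$\mathcal A=\min\{\rho,l\}^{-\delta},\qquad f=\rho\U\,\mathbf 1_{\{\rho<l\}} .$$
Then $l^{-\delta}\le\mathcal A\le2l^{-\delta}$ and $|f|\le lM_1$. The set $\{\rho<l\}$ is bounded, because $l<\bar\rho$.

Let $y$ solve $y_t=\dv(\mathcal A\nabla y+f)$ with $y(\cdot,t_0)=0$. After a rescaling of time, Lemma \ref{lin} gives
$$Y:=\|y\|_{L^\infty(\R^d\times(t_0,t_1))}\le KlM_1\sqrt{l^\delta(t_1-t_0)} .$$
The function $h=(l-\rho-y-Y)_+$ vanishes at time $t_0$ and outside $\{\rho<l\}$. On that set the equations for $l-\rho$ and for $y$ have the same coefficients. Testing their difference with $h$, we get
$$\frac12\frac d{dt}\int h^2\,dx+\int\mathcal A|\nabla h|^2\,dx=0 .$$
Thus $h=0$, and so $\rho\ge l-2Y$.

Consequently $\rho\ge3l/4$ on $[t_0,t_1]$ provided that $t_1-t_0\le\tau:=\kappa M_1^{-2}l_0^{-\delta}$. Since $\inf_x\rho$ is continuous in time, the assumption $\rho\ge l/2$ can be dropped on such an interval. Iteration gives $\rho\ge l_0(3/4)^{1+T/\tau}$ on $[0,T')$.
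\end{proof}

\section{Proof of Theorem \ref{main}}

Put $q=(\rho-\bar\rho,\rho\U)$. System \eqref{a1} has the form
\begin{equation}\label{e1}
q_t=\dv\big(\nu(\rho)\nabla q-F(q)\big),
\end{equation}
where $F(0)=0$, and $F$ and $\nu$ are smooth for $\rho>0$. The principal part is scalar. The standard local theory of quasilinear parabolic systems \cite[Ch.~15]{Ta} therefore gives the following statement.

\begin{Lemma}\label{local}
If $q_0\in H^4$ and $\inf\rho_0>0$, then \eqref{e1} has a unique solution satisfying \eqref{a8} on some interval $[0,T_0]$. The time $T_0$ is bounded below in terms of $\|q_0\|_{H^4}$ and $\inf\rho_0$. The solution is smooth for $t>0$.
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Let $[0,T^*)$ be the maximal interval of existence. By uniqueness and invariance under $O(d)$, the solution is radial. It is classical, since $H^4\subset C^2$ and $H^2\subset C^0$.

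Assume that $T^*<\infty$. Lemmas \ref{upper} and \ref{lower}, with $T'=T=T^*$, show that $\U$, $\rho$ and $1/\rho$ are bounded on $\R^d\times[0,T^*)$. Each component of \eqref{e1} is then a uniformly parabolic scalar equation in divergence form with bounded flux $F(q)$.

By the De Giorgi--Nash estimate \cite[Ch.~III, \S10]{LSU}, $q$ is uniformly H\"older continuous on $\R^d\times[T^*/4,T^*)$. The same is then true of $\nu(\rho)$ and $F(q)$. The interior Schauder estimate for equations in divergence form \cite[Ch.~IV]{Li} now bounds $\nabla q$ on $\R^d\times[T^*/2,T^*)$. Hence
$$\sup_{t<T^*}\|q(t)\|_{W^{1,\infty}}<\infty .$$

We differentiate \eqref{e1} up to four times and use the Moser product and commutator inequalities. This gives
$$\frac d{dt}\|q\|_{H^4}^2+(\inf\nu)\|\nabla q\|_{H^4}^2\le K_1\|q\|_{H^4}^2,$$
where $K_1$ depends on the solution only through the bounds for $\|q\|_{W^{1,\infty}}$ and $1/\rho$. Thus $\|q(t)\|_{H^4}$ stays bounded as $t\uparrow T^*$. Lemma \ref{local} then continues the solution beyond $T^*$, a contradiction.

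Therefore $T^*=\infty$, and \eqref{a9} follows from Lemma \ref{upper}.
\end{proof}

\end{document}
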